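# Capacity of Multi-cell Massive MIMO with Statistical Cross-Link CSI: Space-Time Two-Tier Precoding Is Asymptotically Optimal for Every Coherence Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-tier precoding controls inter-cell interference from channel covariances and uses instantaneous channel state information (CSI) only inside a cell. We ask whether any code can do substantially better without instantaneous cross-link CSI. We consider a downlink with $K$ users per cell, a bounded number of interfering neighbors, arbitrary cross-link covariances and any coherence time $T$. Gaussian dirty paper coding with space-time covariance shaping, treating inter-cell interference as noise, achieves the capacity region to within $O(K^{-1/14}\log \mathrm{SNR})$ per user. The gap does not depend on $T$, the number of antennas or the direct channels. For Rayleigh direct links, a two-tier scheme with local CSI achieves the cell throughputs up to a vanishing gap per user. In general its outer precoder must act across time as well as antennas. The converse rests on a dimension-free theorem: after a little side information is revealed, an arbitrary signal passed through an arbitrary Gaussian random matrix is nearly Gaussian.

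**Keywords:** Massive MIMO, two-tier precoding, interference networks, capacity region, Gaussian approximation.

## I. Introduction

A base station (BS) in a massive MIMO network can learn the channels of its own users. For the users of other cells it often knows only the spatial covariances. Two-tier precoding is built around this asymmetry. An outer precoder, computed from statistics, limits the leakage to other cells, and an inner precoder, computed from local CSI, separates the users of the cell.

Adhikary, Nam, Ahn and Caire [2] showed that this structure loses nothing when the user groups have orthogonal eigenspaces. Chen and Lau [1] studied it in multi-cell networks. They showed that it loses no degrees of freedom (DoF) when each BS has enough antennas to null all its cross links. Liu and Lau [3] optimized the outer precoders within a given hierarchical structure. Dirty paper coding (DPC) under leakage constraints was optimized in [4], [5]. These works do not bound what arbitrary codes can achieve when the covariances overlap and interference cannot be nulled.

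The available converses address other regimes. Treating interference as noise is optimal in generalized DoF under conditions on the link strengths [6]. The aligned images method [7] extends such results to cellular networks with finite-precision CSI [8]. Under slow fading, transmitters can align interference over time without knowing the cross gains [9], [10]. That problem is closely related to index coding, where nonlinear codes can beat linear ones [11], and [9] asks whether linear schemes suffice. A long coherence time therefore leaves much room for structured codes.

In this paper, we show that this room vanishes, per user, when the cells are large.

1. We determine the capacity region to within a vanishing gap per user, for all covariances and all coherence times (Theorem 1). The gap is linear in $\log\mathrm{SNR}$, so it also controls the DoF.
2. We show that a space-time two-tier scheme with local CSI attains the large-system cell throughputs (Theorem 2).
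3. We prove the Gaussian approximation theorem behind the converse (Theorem 3).

The closest precedent for Theorem 3 is Reeves's conditional central limit theorem [12], used in [13]. It concerns matrices with i.i.d. entries, whereas a cross link reuses one random vector $T$ times. Maitre's dimension-free entropic central limit theorem [14] assumes a Poincaré inequality, which an arbitrary codebook need not satisfy with a bounded constant.

Our proof borrows several ideas:

- conditioning on a random number of extra observations [13], [16], [17];
- rotating two copies of a channel [18];
- projecting score functions [15];
- selecting a near-minimizer of a penalized entropy functional [19].

Flanders's lemma on matrix spaces of bounded rank [20] is a linear-algebra prototype of the statement.

Section II gives the model and Section III the capacity theorems. Section IV presents the Gaussian approximation, Section V gives an example, and Section VI concludes. The proofs are in the appendices.

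*Notations:* Logarithms are natural. $C$ denotes absolute constants whose value may change. For a matrix, $\|\cdot\|$ is the operator norm and $(\cdot)_+$ is the positive part. For a random vector or matrix, $\|\xi\|_2^2=\mathbb E\|\xi\|_F^2$.

## II. System Model

### A. Channel Model

There are $G$ cells. Each has one BS with $N$ antennas and $K$ single-antenna users. In a block of $T$ symbols, BS $l$ sends $X_l\in\mathbb C^{T\times N}$, and user $k$ of cell $b$ receives

$$
y_{b,k}=X_bh_{b,k}+\sum_{l\ne b}X_l\,g_{b,k,l}+z_{b,k},\qquad z_{b,k}\sim\mathcal{CN}(0,I_T).
$$

**Assumption 1 (Clustered Block Fading).** The channels are constant within a block and i.i.d. across blocks.

- **Direct links:** $H_b$ is the $K\times N$ matrix with rows $h_{b,k}^T$. The tuple $\mathbf H=(H_1,\dots,H_G)$ has any law with finite second moments, and may be deterministic.
- **Cross links:** The vectors $g_{b,k,l}\sim\mathcal{CN}(0,\Theta_{b,l})$ are independent of each other and of $\mathbf H$, with $\|\Theta_{b,l}\|\le\rho$.
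- **Neighbors:** Each cell has at most $d\ge1$ incoming and at most $d$ outgoing links with nonzero covariance.

The covariances are otherwise arbitrary, so the one-ring model of [1], [2] is included.

### B. Codes and Capacity

A code spans $n_0$ blocks and carries an independent uniform message for each user. BS $b$ knows its own $K$ messages, all covariances, and the whole sequence of direct channels $\mathbf H$. It does not know the cross-link realizations. Its average power satisfies

$$
\frac1{n_0}\sum_j\mathbb E\|X_b[j]\|_F^2\le T .
$$

Receivers know all channels. The capacity region $\mathcal C_T$ is the closure of the rate tuples $(R_{b,k})$, in nats per symbol, that are achievable with vanishing error probability. An outer bound on $\mathcal C_T$ also applies to BSs that have only local CSI.

## III. Space-Time Precoding and the Capacity Region

### A. Gaussian Policies

Let $\operatorname{vec}X$ have mean zero and $TN\times TN$ covariance $S$. Write $S[\Theta]=\mathbb E[X\Theta X^\dagger]$, a $T\times T$ matrix. Then

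$$
\operatorname{tr}(\Omega\, S[\Theta])=\operatorname{tr}\big((\Theta^T\otimes\Omega)S\big).
$$

A *design* for cell $b$ consists of covariances $S_{b,1},\dots,S_{b,K}$, with sum $S_b$, and an encoding order. The interference plus noise in cell $b$ has temporal covariance

$$
\Lambda_b=I_T+\sum_{l\ne b}S_l[\Theta_{b,l}]. \tag{1}
$$

For the order $1,\dots,K$, the DPC rates per block are

$$
r_{b,k}=\log\frac{\det\big(\Lambda_b+\sum_{i\ge k}S_{b,i}[h_{b,k}h_{b,k}^\dagger]\big)}{\det\big(\Lambda_b+\sum_{i>k}S_{b,i}[h_{b,k}h_{b,k}^\dagger]\big)}. \tag{2}
$$

A *Gaussian policy* selects the designs as a function of $\mathbf H$ and a time-sharing variable, subject to $\mathbb E\operatorname{tr}S_b\le T$. Let $\mathcal G_T$ be the closure of the tuples with $0\le R_{b,k}\le\mathbb E\,r_{b,k}/T$ for some Gaussian policy.

**Theorem 1 (Capacity Region to Within a Vanishing Gap).** We have $\mathcal G_T\subseteq\mathcal C_T$. For every $R\in\mathcal C_T$ there is $R'\in\mathcal G_T$ such that, in every cell $b$,

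$$
\frac1K\sum_{k=1}^K(R_{b,k}-R'_{b,k})_+\le C\,d\,K^{-1/14}\log(e+d\rho).
$$

*Proof:* See Appendix C.

**Remark 1 (Scope).** The bound does not involve $T$, $N$, $G$ or the direct links, and the interference need not be weak. Lattice codes, interference decoding and coding across blocks can together gain only the stated amount.

**Remark 2 (Degrees of Freedom).** Multiply all link powers by $P$ and let $P\to\infty$ with $K$ fixed. Theorem 1 shows that Gaussian policies attain the DoF region to within $CdK^{-1/14}$ per user, averaged over each cell. No nulling condition on $N$ is needed.

### B. Two-Tier Precoding with Local CSI

A Gaussian policy may depend on the direct channels of other cells. The following scheme does not.

- **Long timescale.** A schedule, independent of all fading, gives BS $b$ a noise covariance $\Lambda_b$ and $T\times T$ price matrices $\Omega_{0,b}\succ0$ and $\Omega_{c,b}\succeq0$. The outer precoder is

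$$
\Phi_b=\Big(I_N\otimes\Omega_{0,b}+\sum_{c\ne b}\Theta_{c,b}^T\otimes\Omega_{c,b}\Big)^{-1/2}.
$$

- **Short timescale.** BS $b$ sends $\operatorname{vec}X_b=\Phi_bx_b'$. Here $x_b'$ is a DPC signal that maximizes the sum rate minus $\mathbb E\|x_b'\|^2$, for the effective channels $(h_{b,k}^T\otimes I_T)\Phi_b$ and noise covariance $\Lambda_b$.

**Theorem 2 (Optimality of Two-Tier Precoding).** Suppose that $N\le\alpha K$ and that the direct vectors $h_{b,k}\sim\mathcal{CN}(0,\Theta_{b,b})$ are independent, with $\|\Theta_{b,b}\|\le\rho$. There is a sequence $\eta_K\to0$, depending only on $(\alpha,\rho,d)$, with the following property. For every $T$ and every $R\in\mathcal C_T$, some two-tier scheme achieves sum rate at least $\sum_kR_{b,k}-K\eta_K$ in every cell $b$.

*Proof:* See Appendix D.

## IV. Gaussian Approximation of Inter-cell Interference

> **Challenge 1:** Show that the interference caused by an arbitrary code can be replaced by Gaussian noise, with an error that does not grow with the coherence time or the code length.

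We work with real vectors. Let $x\in\mathbb R^p$ have finite second moment. Let $A$ be a centered Gaussian $n\times p$ matrix with arbitrarily correlated entries, and let $z\sim\mathcal N(0,I_n)$.

*Side information* is any random element $W$ jointly distributed with $x$. We say that $W'$ *refines* $W$ if $W$ is a function of $W'$. The variables $A$ and $z$ are *fresh*, meaning independent of each other and of $(x,W)$. Define

$$
\Sigma(W)=\mathbb E\big[A\operatorname{Cov}(x|W)A^T\,\big|\,W\big],\qquad
F_\theta(W)=\tfrac12\mathbb E\log\det\big(I+\theta^2\Sigma(W)\big),
$$

$$
D(W)=F_1(W)-I(x;Ax+z\mid A,W).
$$

The quantity $D(W)$ is the mean relative entropy of the law of $Ax+z$ given $(A,W)$ with respect to $\mathcal N(A\,\mathbb E[x|W],\,I+\Sigma(W))$. The covariance of this Gaussian does not depend on the realization of $A$.

**Theorem 3 (Dimension-Free Gaussian Approximation).** Let $A^{(1)},\dots,A^{(d)}$ be such matrices, with $\mathbb E\|A^{(c)}x\|^2\le\rho n$. Let $\kappa\ge2$ and $\ell=\log(e\kappa(1+\rho))$. Every side information $U_0$ has a refinement $U$ with

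$$
I(x;U|U_0)\le\kappa d\,n\ell,\qquad D^{(c)}(U)\le C\kappa^{-1/6}n\ell\quad(c=1,\dots,d).
$$

*Proof:* See Appendix A.

One $U$ serves all $K$ users of a neighboring cell, because their cross links have the same law. Its cost is shared among the $K$ users of the transmitting cell. Taking $1\ll\kappa\ll K$ makes both errors small per user.

> **Challenge 2:** Turn this approximation into a rate bound that does not depend on the power of the desired signal, which may grow with $N$.

**Lemma 1 (Replacing the Noise).** Let $\zeta\sim\mathcal N(0,I_n)$, and let $\nu$ have relative entropy $D$ with respect to $\zeta$. If $(M,s)$ is independent of both and $s$ has finite second moment, then

$$
I(M;s+\nu)\le I(M;s+\zeta)+6D+4\sqrt{nD}.
$$

*Proof:* See Appendix B. The argument adapts the Wasserstein continuity method of Polyanskiy and Wu [21].

## V. An Example: The Value of Coherence

Take three cells indexed cyclically, with $N=K$, $H_b=\sqrt{K\rho}\,I$, $\Theta_{b,b-1}=\rho I$, and no other cross links. We measure the network sum rate divided by $K$.

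Let $T=1$ and put $x_b=\rho\operatorname{tr}S_b$. Allowing the users of a cell to cooperate bounds a Gaussian design by

$$
\sum_b\log\frac{1+x_b+x_{b-1}}{1+x_{b-1}}\le\log\big(8(1+\max_bx_b)\big).
$$

By Jensen's inequality and Theorem 1, no code exceeds $\log(8(1+3\rho))+o(1)$ as $K\to\infty$. For any $T$, the same bound without the $o(1)$ holds for Gaussian policies that precode each symbol separately.

Now let $T=2$, and use the alignment idea of [9]. BS $b$ sends $X_b=u_bs_b^T$, where $s_b\sim\mathcal{CN}(0,\frac2KI)$ and the real unit vectors $u_b$ lie on three lines at $60^\circ$. Each user projects orthogonally to $u_{b-1}$. This achieves $\frac32\log(1+\frac32\rho)$.

At high SNR, coherence thus raises the large-system capacity by a factor of at least $3/2-o(1)$. Purely spatial outer precoders cannot obtain this gain.

## VI. Conclusions

With statistical cross-link CSI and many users per cell, the capacity region is approximated by the single-block expressions (1) and (2), uniformly in the coherence time. With Rayleigh direct links, a space-time two-tier precoder attains the resulting cell throughputs.

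The results are asymptotic, since neither the constant nor the exponent $1/14$ has been optimized. Theorem 2 gives no explicit rate and concerns cell sum rates. The choice of policy remains a nonconvex problem. We have not modeled the cost of acquiring local CSI or a limit on the number of RF chains.

## Appendix A: Proof of Theorem 3

All variables named $\zeta$, with or without indices, are fresh standard Gaussian vectors.

If $W'$ refines $W$, then $\mathbb E[\Sigma(W')|W]\preceq\Sigma(W)$. For $0<\theta\le1$, both $\log(1+\theta^2\lambda)$ and $\log(1+\lambda)-\log(1+\theta^2\lambda)$ are concave and nondecreasing in $\lambda\ge0$. Hence

$$
0\le F_\theta(W)-F_\theta(W')\le F_1(W)-F_1(W'). \tag{3}
$$

### A. One Step in the Noise Level

A *look* is a pair $(A,w)$, where $w$ is a linear function of $A$ and of fresh Gaussian noise, with coefficients depending on $(x,W)$. Independent looks use the same coefficients and independent Gaussian variables. The sum and difference of two independent looks, divided by $\sqrt2$, are again two independent looks, jointly with $(x,W)$.

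Define the score and the Fisher matrix of a look at noise level $t$ by

$$
s_t=t^{-1/2}\,\mathbb E[\zeta\mid w+\sqrt t\,\zeta,A,W],\qquad J_t(W)=\mathbb E[s_ts_t^T|W]\preceq I/t .
$$

**Lemma 2 (Approximate Riccati Equation).**

(a) For $\sigma>0$, we have $J_{t+\sigma}\preceq J_t(I+\sigma J_t)^{-1}$.

(b) Let $W^+$ consist of $W$ and one independent look. Then

$$
\mathbb E\operatorname{tr}\big[J_t(I+tJ_t)^{-1}-J_{2t}\big](W^+)\le121\,\mathbb E\operatorname{tr}\big[J_t(W^+)-J_t(W)\big].
$$

*Proof:* (a) Put $y'=w+\sqrt t\,\zeta+\sqrt\sigma\,\zeta'$ and $\xi=s_t+\sqrt\sigma J_t\zeta'$. Then

$$
\mathbb E[\xi\xi^T|W]=J_t+\sigma J_t^2,\qquad \mathbb E[\xi|y',A,W]=(I+\sigma J_t)s_{t+\sigma}.
$$

So, given $W$, the residual $\xi-\mathbb E[\xi|y',A,W]$ has covariance

$$
(I+\sigma J_t)\big[J_t(I+\sigma J_t)^{-1}-J_{t+\sigma}\big](I+\sigma J_t). \tag{4}
$$

The bracket is therefore positive semidefinite. Its trace is at most the trace of (4).

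(b) Rescale so that $t=1$. Take independent looks $(A_i,w_i)$, $i=1,2$. Put $y_i=w_i+\zeta_i$ and $W^+=(W,A_2,w_2)$. A subscript $+$ denotes the sum over $i=1,2$ divided by $\sqrt2$, for $A$, $y$ and $\zeta$. Write

$$
s_i=\mathbb E[\zeta_i|y_i,A_i,W]\quad(i=1,2,+),\qquad s^*=\mathbb E[\zeta_1|y_1,A_1,W^+],\qquad J=J_1(W^+).
$$

Let $\Delta=\|s^*-s_1\|_2^2=\mathbb E\operatorname{tr}[J_1(W^+)-J_1(W)]$.

*Step 1: the scores are nearly additive.* Let $\mathcal F=\sigma(W,A_1,A_2,y_1,y_2)$. Since $\mathbb E[\zeta_1|\mathcal F]=\mathbb E[s^*|\mathcal F]$, we have $\|\mathbb E[\zeta_1|\mathcal F]-s_1\|_2\le\sqrt\Delta$. The same bound holds for index $2$ by symmetry. It holds for index $+$ by rotation, which preserves $\mathcal F$. Thus

$$
r=s_1+s_2-\sqrt2s_+\quad\text{satisfies}\quad\|r\|_2^2\le(2+\sqrt2)^2\Delta\le12\Delta .
$$

*Step 2: the score is nearly linear in the noise.* Condition on $(W,A_1,A_2,w_1,w_2)$. Expand in Hermite polynomials of $\zeta_i$:

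$$
s_i=b_i+L_i\zeta_i+e_i\qquad(i=1,2),
$$

where $e_i$ contains the terms of degree at least two. The coefficients $b_i,L_i$ are functions of $(W,A_i,w_i)$.

Under this conditioning, $s_+$ is a function of $\zeta_+$. Projection onto functions of $\zeta_+$ multiplies the squared norm of $e_i$ by at most $1/4$. It therefore keeps at most half of $\|e_1+e_2\|_2^2=\|e_1\|_2^2+\|e_2\|_2^2$. It also removes the linear term $\frac12(L_1-L_2)(\zeta_1-\zeta_2)$. Hence

$$
\tfrac12\|L_1-L_2\|_2^2+\tfrac12\big(\|e_1\|_2^2+\|e_2\|_2^2\big)\le\|r\|_2^2\le12\Delta .
$$

Next,

$$
J-\mathbb E[L_1|W^+]=\mathbb E[(s^*-s_1)\zeta_1^T|W^+],
$$

which has $L^2$ norm at most $\sqrt\Delta$ by Bessel's inequality. Since $L_2$ is a function of $W^+$, it follows that $\|J-L_2\|_2\le\sqrt\Delta+\|L_1-L_2\|_2$. Consequently

$$
s_2=b_2+J\zeta_2+e',\qquad\|e'\|_2\le(1+\sqrt{24})\sqrt\Delta .
$$

*Step 3: pass to twice the noise.* We now have

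$$
s^*+J\zeta_2=(\sqrt2s_+-b_2)+r-e'+(s^*-s_1).
$$

The first term on the right is a function of $(y_1+\zeta_2,A_1,W^+)$. The remaining terms have total $L^2$ norm at most $11\sqrt\Delta$. The left side is the variable $\xi$ of part (a), for side information $W^+$ and $t=\sigma=1$. So (4) has expected trace at most $121\Delta$. ∎

### B. One Window of Noise Levels

**Lemma 3.** Let $W$ be side information, $0<\theta\le1$, and $L,M\ge1$. Put $a=e^{-L}$ and $\Lambda=I+\theta^2\Sigma(W)$. There is a refinement $W'$ with $I(x;W'|W)\le CML^2n$ such that

$$
h\big(\theta Ax+z+a\Lambda^{1/2}\zeta\,\big|\,A,W'\big)\ge\tfrac n2\log2\pi e+F_\theta(W)-CL\Big(\frac{nL}M+\sqrt{n\Gamma}\Big),
$$

where $\Gamma=F_1(W)-F_1(W')$.

*Proof:* Let

$$
v=\Lambda^{-1/2}\big(\theta A(x-\mathbb E[x|W])+z\big).
$$

It has covariance $I$ given $W$. For $i\ge0$, set

$$
t_i=a^2(3/2)^i,\qquad M_i=\lceil M\sqrt{1+t_i}\,\rceil .
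$$

Draw independent integers $m_i$, uniform on $\{1,\dots,M_i\}$. Let $W'$ consist of $W$, these integers, and $m_i$ independent looks $(A,v+\sqrt{t_i/2}\,\zeta)$ for each $i$. The looks are conditionally independent given $(x,W)$, so

$$
I(x;W'|W)\le\sum_iM_i\,\tfrac n2\log(1+2/t_i)\le CML^2n .
$$

Let $J_t$ denote the Fisher matrix of $v+\sqrt t\,\zeta$ given $(A,W')$. For any number of extra looks, the expected trace of this Fisher matrix lies between $n/(1+t)$ and $n/t$. The lower bound is the Cramér–Rao inequality.

Apply Lemma 2(b) to the last look at level $i$, with $t=t_i/2$, and average over $m_i$. The right side telescopes and gives

$$
\mathbb E\operatorname{tr}\big[J_{t_i}(I+\tfrac{t_i}2J_{t_i})^{-1}-J_{t_{i+1}}\big]\le\frac{121\,n}{M_i\,t_i(1+t_i)}. \tag{5}
$$

Define

$$
q_t(J)=t\operatorname{tr}\big((1+t)J-I\big)_+,
$$

which is nondecreasing in $J$. Write $J_{t_i}=(P+t_iI)^{-1}$ with $P\succeq0$. For $t\ge t_i$, Lemma 2(a) gives $J_t\preceq(P+tI)^{-1}$. Moreover,

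$$
q_t\big((P+tI)^{-1}\big)=\sum_{\lambda\in\operatorname{spec}P}\frac{t\,(1-\lambda)_+}{\lambda+t}
$$

is nondecreasing in $t$. Together with (5), this yields

$$
\mathbb E\,q_t(J_t)\le\mathbb E\,q_{t_{i+1}}(J_{t_{i+1}})+Cn/M_i\qquad(t_i\le t\le t_{i+1}). \tag{6}
$$

The errors in (6) sum to at most $CnL/M$.

It remains to control the limit $t\to\infty$. Let

$$
E_t=\mathbb E[\operatorname{Cov}(v\mid v+\sqrt t\,\zeta,A,W')\mid W']=t(I-tJ_t).
$$

Then $q_t(J_t)=\operatorname{tr}(I-(1+1/t)E_t)_+$, which lies in $[0,n]$. As $t\to\infty$,

$$
E_t\to E_\infty=\Lambda^{-1/2}\big(I+\theta^2\Sigma(W')\big)\Lambda^{-1/2}.
$$

We have $\mathbb E\operatorname{tr}E_\infty\le n$, and $-\mathbb E\log\det E_\infty\le2\Gamma$ by (3). The inequality $(1-\lambda)_+^2\le2(\lambda-1-\log\lambda)$ and Cauchy–Schwarz give

$$
\mathbb E\operatorname{tr}(I-E_\infty)_+\le2\sqrt{n\Gamma}.
$$

Iterating (6), we obtain $\mathbb E\,q_t(J_t)\le CnL/M+2\sqrt{n\Gamma}$ for all $t\ge a^2$. By de Bruijn's identity,

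$$
\tfrac n2\log2\pi e(1+a^2)-h(v+a\zeta|A,W')
=\frac12\int_{a^2}^\infty\Big(\mathbb E\operatorname{tr}J_t-\frac n{1+t}\Big)dt
\le\frac12\int_{a^2}^\infty\frac{\mathbb E\,q_t(J_t)}{t(1+t)}\,dt .
$$

The integral of $1/(t(1+t))$ over this range is at most $3L$. Multiplying $v+a\zeta$ by $\Lambda^{1/2}$ adds $F_\theta(W)$ to the entropy, which proves the lemma. ∎

### C. Choice of the Side Information

Among the refinements of $U_0$, choose $U$ to minimize

$$
I(x;U|U_0)+\kappa\sum_cF_1^{(c)}(U)
$$

to within $n$. Comparison with $U_0$ gives

$$
I(x;U|U_0)\le n+\tfrac12\kappa dn\log(1+\rho)\le\kappa dn\ell .
$$

Fix $c$ and drop the superscript. By (3), refining $U$ cannot increase the terms with other indices. Hence every refinement $W$ of $U$ satisfies

$$
\kappa\big(F_1(U)-F_1(W)\big)\le I(x;W|U)+n. \tag{7}
$$

Set $M=\kappa^{1/3}$.

**Case 1: $\ell\le\kappa^{1/6}$.** Apply Lemma 3 with $W=U$, $\theta=1$ and $L=\ell$. By (7), $\Gamma\le CML^2n/\kappa$. Removing the extra noise $a\Lambda^{1/2}\zeta$ lowers the entropy by at most

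$$
I(\zeta;z+a\Lambda^{1/2}\zeta\mid U)\le\tfrac12a^2(1+\rho)n\le n/\kappa .
$$

Since $h(Ax+z|A,U)\ge h(Ax+z|A,W')$, we obtain

$$
D(U)\le Cn\ell^2\kappa^{-1/3}\le Cn\ell\kappa^{-1/6}.
$$

**Case 2: $\ell>\kappa^{1/6}$.** We chain several windows. Put

$$
L=\kappa^{1/6},\qquad a=e^{-L},\qquad m=\lceil\ell/L\rceil,\qquad\theta_k=\sqrt{1-a^2}\,a^k .
$$

Since $\sum_k\theta_k^2=1$, we may write $A=\sum_{k\ge0}\theta_kA_k$ with independent copies $A_k$. Let $\mathcal A=(A_k)_{k\ge0}$ and $y=Ax+z$.

Start from $W_0=U$. At stage $k=0,\dots,m-1$, put

$$
u_k=\sum_{i<k}\theta_iA_ix,\qquad\Psi_k=I+\theta_{k+1}^2\Sigma(W_k),
$$

and refine three times.

1. Let $W_k^\circ=(W_k,\hat u_k)$, where $\hat u_k=u_k+\Psi_k^{1/2}\zeta_k$.
2. Obtain $W_k'$ from $W_k^\circ$ by Lemma 3 with $\theta=\theta_k$, using fresh looks. Write $\Lambda_k=I+\theta_k^2\Sigma(W_k^\circ)$.
3. Let $W_{k+1}=(W_k',A_k,o_k)$, where $o_k=\theta_kA_kx+z_k+a\Lambda_k^{1/2}\zeta_k'$ and $z_k$ is a fresh copy of $z$.

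Let $\Gamma_k=F_1(W_k)-F_1(W_{k+1})$ and $\Gamma=\sum_k\Gamma_k$.

*The cost of the refinements.* Step 2 costs at most $CML^2n$. Step 3 costs at most $\frac n2\log(1+a^{-2})\le CLn$. Step 1 is free for $k=0$.

For $k\ge1$, estimate $u_k$ by $\hat u_{k-1}+o_{k-1}$. Given $W_{k-1}$, the error has second moment matrix at most $3\Psi_{k-1}$. Also $\mathbb E[\Psi_k|W_{k-1}]\preceq\Psi_{k-1}$. By concavity of $\log\det$ and (3), step 1 costs at most

$$
F_{\theta_k}(W_{k-1})+n\log2-F_{\theta_{k+1}}(W_k)\le\Gamma_{k-1}+nL+n .
$$

Thus $I(x;W_m|U)\le CmML^2n+\Gamma$. By (7) and $\kappa\ge2$,

$$
\Gamma\le Cmn\,\kappa^{-1/3}. \tag{8}
$$

*The information in $y$.* Given $(x,\mathcal A,U)$, the variables $y$ and $W_m$ are independent. Data processing and the chain rule give

$$
I(x;y|A,U)=I(x;y|\mathcal A,U)\ge\sum_{k<m}\big[h(o_k|\mathcal A,W_k')-h(o_k|y,\mathcal A,W_k')\big].
$$

The first entropy equals $h(o_k|A_k,W_k')$, so Lemma 3 bounds it from below. For the second, estimate $o_k$ by

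$$
y-\hat u_k-\sum_{i>k}\theta_iA_i\mathbb E[x|W_k].
$$

The error is

$$
z_k+a\Lambda_k^{1/2}\zeta_k'+\Psi_k^{1/2}\zeta_k-z-\sum_{i>k}\theta_iA_i\big(x-\mathbb E[x|W_k]\big).
$$

Its terms are uncorrelated given $W_k$, and $\sum_{i>k}\theta_i^2\le\frac43\theta_{k+1}^2$. Its conditional covariance is therefore at most $4\Psi_k$. So the second entropy is at most $\frac n2\log2\pi e+F_{\theta_{k+1}}(W_k)+n\log 2$.

By (3),

$$
F_{\theta_k}(W_k^\circ)-F_{\theta_{k+1}}(W_k)\ge F_{\theta_k}(W_k)-F_{\theta_{k+1}}(W_{k+1})-2\Gamma_k .
$$

These differences telescope. At the endpoints, $F_{\theta_0}(U)\ge F_1(U)-n$ and $F_{\theta_m}(W_m)\le\frac12\theta_m^2\rho n\le n$. Hence, by Cauchy–Schwarz and (8),

$$
D(U)\le Cmn+2\Gamma+CL\Big(\frac{mnL}M+\sqrt{mn\Gamma}\Big)\le Cmn .
$$

Since $m\le2\ell\kappa^{-1/6}$, the theorem follows. ∎

## Appendix B: Proof of Lemma 1

Let $f$ be minus the logarithm of the density of $s+\zeta$. Then $\nabla f(y)=\mathbb E[\zeta|s+\zeta=y]$ and $\nabla^2f\preceq I$. In particular, $\|\nabla f(s+\zeta)\|_2^2\le n$.

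Data processing bounds the relative entropy of $s+\nu$ with respect to $s+\zeta$ by $D$. The Donsker–Varadhan and Jensen inequalities then give

$$
\tfrac14\|\nabla f(s+\nu)\|_2^2\le D+\log\mathbb E\,e^{\|\zeta\|^2/4}=D+\tfrac n2\log2 .
$$

By Talagrand's inequality [22], we can couple $\nu$ and $\zeta$, independently of $s$, so that $\|\nu-\zeta\|_2^2\le2D$. Use the bound on $\nabla^2 f$ in a Taylor expansion at each endpoint:

$$
h(s+\nu)\le\mathbb Ef(s+\nu)\le h(s+\zeta)+\sqrt{2nD}+D,
$$

$$
h(s+\nu)\ge\mathbb Ef(s+\nu)-D\ge h(s+\zeta)-\sqrt{2D(4D+2n\log2)}-2D .
$$

Apply the first bound to the law of $s$ and the second to its law given $M$. Subtracting proves the lemma. ∎

## Appendix C: Proof of Theorem 1

### A. Facts on Broadcast Channels

Consider a channel $y_k=B_kx+z_k$ with $z_k\sim\mathcal{CN}(0,\Lambda)$. We use three published results.

- Under an input covariance constraint $S$, its capacity region $\mathcal D(S)$ is the convex hull of the DPC tuples with $\sum_kS_k\preceq S$ [23].
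- For any variables $M_1,\dots,M_K$ jointly distributed with $x$, the rates $\big(I(M_k;y_k)-I(M_k;M_1,\dots,M_{k-1})\big)_+$ are achievable with covariance $\operatorname{Cov}(x)$ [24].
- Fix weights $\mu_1\ge\dots\ge\mu_K\ge\mu_{K+1}=0$, and let $f(S)$ be the largest weighted sum rate in $\mathcal D(S)$. For $\Pi\succ0$, put $f^*(\Pi)=\sup_S[f(S)-\operatorname{tr}\Pi S]$. Uplink–downlink duality [25], [5] gives

$$
f^*(\Pi)=\max_{Q_k\succeq0}\Big[\sum_k(\mu_k-\mu_{k+1})\log\det\Big(I+\Pi^{-1}\sum_{i\le k}B_i^\dagger Q_iB_i\Big)-\sum_k\operatorname{tr}\Lambda Q_k\Big]. \tag{9}
$$

The function $f$ is continuous, nondecreasing and concave.

Suppose that $B_k$ and $\Lambda$ are block diagonal, and that $S$ has diagonal blocks $S[j]$. We claim that

$$
\mathcal D(S)\subseteq\sum_j\mathcal D_j(S[j]). \tag{10}
$$

For block diagonal $\Pi$, Fischer's determinant inequality shows that block diagonal $Q_k$ are optimal in (9). So $f^*$ is additive over the blocks. Let $\Pi[j]\succeq0$ be a supergradient of $f_j$ at $S[j]+\epsilon I$, and take $\Pi=\operatorname{diag}(\Pi[j])+\epsilon I$. Then

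$$
f(S)\le f^*(\Pi)+\operatorname{tr}\Pi S\le\sum_jf_j(S[j]+\epsilon I)+\epsilon\operatorname{tr}S .
$$

Letting $\epsilon\to0$, for all weights and orderings, proves (10).

### B. Achievability

Use Gaussian DPC in each cell. The interference plus noise is uncorrelated with the signals of that cell and has covariance $\Lambda_b$.

The rate of a DPC auxiliary variable $u$ is $h(u|\text{earlier signals})-h(u|y)$. The second entropy is at most the Gaussian entropy of the linear estimation error. The rates (2) are therefore achievable, whatever the distribution of the interference. This remains true if its covariance is smaller than $\Lambda_b$.

### C. Converse

Take a code with $n_0$ blocks and put $n=2n_0T$. Let $x_l$ be the real form of the whole signal of BS $l$. Let $U_0$ be the sequence of direct channels, together with any common randomness.

Assign an independent $\mathcal{CN}(0,I/d)$ part of each user's noise to each incoming link. After multiplication by $\sqrt{2d}$, the interference from BS $l$ plus its noise part has the form $Ax_l+z$. Here $\mathbb E\|Ax_l\|^2\le d\rho n$, and the law of $A$ is the same for all users of a cell.

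Apply Theorem 3 at each BS $l$ to its outgoing links, with

$$
\kappa=2K^{12/13},\qquad\ell=\log\big(e\kappa(1+d\rho)\big).
$$

Generate the resulting $U_l$ from $(x_l,U_0)$, independently for different $l$, and put $U=(U_1,\dots,U_G)$. Given $U$, the messages and signals of different cells remain independent, and those of cell $l$ depend only on $U_l$.

Let $S_l[j]=\operatorname{Cov}(\operatorname{vec}X_l[j]\mid U)$. The cross vectors are circularly symmetric and independent across blocks. So the approximating Gaussians of Theorem 3 are proper and independent across blocks. Their sum at a user of cell $b$, with any unassigned noise, has covariance

$$
\Lambda_b[j]=I+\sum_{l\ne b}S_l[j][\Theta_{b,l}]
$$

in block $j$.

Condition on $U$ and on the user's cross vectors. By data processing, the user's interference plus noise has mean relative entropy at most $\epsilon n$ with respect to this Gaussian, up to a known shift, where $\epsilon=Cd\ell\kappa^{-1/6}$.

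Fix cell $b$, with messages $M_1,\dots,M_K$. Let $y_k'$ be the output of user $k$ when interference plus noise is replaced by this Gaussian. Apply Fano's inequality, then Lemma 1 after whitening, then concavity of the square root:

$$
n_0TR_{b,k}\le I(M_k;U|U_0)+I(M_k;y_k'|U)+n(6\epsilon+4\sqrt\epsilon)+o(n_0).
$$

For each value of $U$, the outputs $y_k'$ form a Gaussian broadcast channel. By the first two facts above and (10), there are tuples $r[j]\in\mathcal D_j(S_b[j])$, depending on $U$, such that

$$
I(M_k;y_k'|U)\le\sum_j\mathbb E\,r_k[j]+I(M_k;M_1,\dots,M_{k-1}|U).
$$

The messages are independent given $U_0$. The chain rule therefore gives

$$
\sum_k\big[I(M_k;U|U_0)+I(M_k;M_1,\dots,M_{k-1}|U)\big]=I(M_1,\dots,M_K;U|U_0)\le I(x_b;U_b|U_0)\le\kappa dn\ell .
$$

Now draw a block index $j$ uniformly, and use in each cell the time-shared designs that achieve $r[j]$. This is a Gaussian policy:

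- Its joint law with $\mathbf H[j]$ has the correct channel marginal.
- The power constraints hold, since a covariance is at most the second moment.
- Its total covariances are at most $S_l[j]$, so its noise covariances are at most $\Lambda_b[j]$. This can only increase the rates (2).

Letting $n_0\to\infty$, the loss averaged over the users of any cell is at most

$$
2(6\epsilon+4\sqrt\epsilon)+\frac{2\kappa d\ell}K\le Cd\ell K^{-1/13}\le CdK^{-1/14}\log(e+d\rho).\qquad∎
$$

## Appendix D: Proof of Theorem 2

### A. From Leakage Budgets to Prices

By Theorem 1, it suffices to approximate the cell sum rates of a Gaussian policy. Fix $\epsilon\in(0,1/2)$. Multiply all its covariances by $1-\epsilon$, and replace $I_T$ by $(1+d\epsilon)I_T$ in (1). Each user loses at most $\log\frac{1+d\epsilon}{1-\epsilon}$ per symbol.

Fix a cell and drop its index. Let $\Theta_c$ range over its outgoing cross covariances and $\Theta_0=I$. Call $\Sigma_c=S[\Theta_c]$ the *budgets* of the realized design. Suppose a new scheme satisfies $\mathbb E\,S[\Theta_c]\preceq\Sigma_c+\epsilon I$ for all $c$, in every cell. Then it meets the power constraints, and the modified matrices $\Lambda_b$ bound its noise covariances.

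For prices $\Omega=(\Omega_c)$ with $\Omega_c\succeq0$, define

$$
\Pi=K\Big(\epsilon I+\sum_c\Theta_c^T\otimes\Omega_c\Big),\qquad
V(H;\Omega)=\max_{\text{designs}}\Big[\sum_kr_k-\operatorname{tr}\Pi S\Big].
$$

The maximizers are exactly the two-tier designs with $\Phi=\Pi^{-1/2}$. Let $H'$ be an independent copy of $H$. Hold the budgets and $\Lambda$ fixed, and minimize the convex, coercive function

$$
\varphi(\Omega)=\mathbb E_{H'}V(H';\Omega)+K\sum_c\operatorname{tr}\Omega_c(\Sigma_c+\epsilon I).
$$

Let $\Omega^*$ be a minimizer. The subdifferential of $V$ is the convex hull of the tuples $(-K\,S[\Theta_c])_c$ over maximizing designs. The optimality conditions therefore give a selection of maximizers $S(H')$, possibly time-shared, with

$$
\mathbb E_{H'}S[\Theta_c]\preceq\Sigma_c+\epsilon I
$$

and complementary slackness. Its mean sum rate is at least $\varphi(\Omega^*)$.

The original design has sum rate at most

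$$
V(H;\Omega^*)+K\sum_c\operatorname{tr}\Omega_c^*\Sigma_c+\epsilon K\operatorname{tr}\Sigma_0 .
$$

Draw the schedule of all budgets and noise covariances from their joint law, independently of the actual fading. The resulting two-tier scheme loses at most

$$
\mathbb E\big[V(H;\Omega^*)-\mathbb E_{H'}V(H';\Omega^*)\big]+\epsilon KT \tag{11}
$$

per cell and block. Since $\Omega^*$ depends on $H$ and has arbitrarily large dimension, we need a uniform concentration bound.

### B. Uniform Concentration

Let $Y=(H\otimes I)\Pi^{-1}(H\otimes I)^\dagger$ and $Q=\operatorname{diag}(Q_1,\dots,Q_K)$. By (9),

$$
V(H;\Omega)=\max_{Q_k\succeq0}\Big[\psi(Q)-\sum_k\operatorname{tr}\Lambda Q_k\Big],\qquad\psi(Q)=\log\det(I+Q^{1/2}YQ^{1/2}).
$$

At an optimum, $Q_k^{1/2}\Lambda Q_k^{1/2}$ is a diagonal block of $Q^{1/2}\nabla\psi\,Q^{1/2}\preceq I$. As $\Lambda\succeq I$, we may restrict to $Q_k\preceq I$. Therefore

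$$
0\le V\le KT\log\big(1+\|H\|^2/(\epsilon K)\big). \tag{12}
$$

Comparing $\varphi(\Omega^*)$ with $\varphi(0)$ gives $\sum_c\operatorname{tr}\Omega_c^*\le c_0T$, with $c_0=c_0(\epsilon,\alpha,\rho)$.

The event $\|H\|^2>\rho(2+\sqrt\alpha)^2K$ has probability exponentially small in $K$. By (12), it contributes $o(KT)$ to (11), so we work on its complement.

Truncate the eigenvalues of each $\Omega_c$ at a level $\lambda$. This lowers $\Pi$ by a matrix of rank at most $Nc_0T/\lambda$. It changes $V$ by at most this rank times $\log(1+\|H\|^2/(\epsilon K))$, which is $O(KT/\lambda)$. After truncation, the spectrum of $\Pi/K$ lies in $[\epsilon,\epsilon+\lambda(1+d\rho)]$.

Fix $\eta>0$ and let $0\preceq\bar Q\preceq I_T$. At $Q=I_K\otimes\bar Q$, consider the two matrices

$$
\log(I+Q^{1/2}YQ^{1/2}),\qquad\nabla\psi=Y-YQ^{1/2}(I+Q^{1/2}YQ^{1/2})^{-1}Q^{1/2}Y .
$$

Approximate the inverse and the logarithm by polynomials. Each matrix is then within $\eta$, in operator norm, of a finite sum $\sum_wP_w\otimes Z_w$ with these properties:

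- $P_w$ is a $K\times K$ product of $H/\sqrt K$, its adjoint, and the $\Theta_c^T$.
- $Z_w$ is a bounded $T\times T$ matrix that depends only on $\bar Q$ and the prices.
- The list of products and the bounds depend only on $(\eta,\lambda,\epsilon,\alpha,\rho,d)$.

The diagonal entries of $P_w$ have a common mean $\tau_w$, since the rows of $H$ are i.i.d. By the Gaussian Poincaré inequality, each has variance $O(1/K)$. Hence

$$
\chi=\sum_w\frac1K\sum_k|(P_w)_{kk}-\tau_w|\quad\text{satisfies}\quad\mathbb E\chi=O(K^{-1/2}).
$$

The variable $\chi$ does not involve $T$, $\Lambda$ or the prices.

Given any feasible $Q$, let $\bar Q=\frac1K\sum_kQ_k$. Concavity gives

$$
\psi(Q)\le\psi(I\otimes\bar Q)+\sum_k\operatorname{tr}\big[(\nabla\psi)_{kk}(Q_k-\bar Q)\big].
$$

The blocks $(\nabla\psi)_{kk}$ differ from one common matrix by $2\eta+O(\chi)$ at most, on average over $k$. Also $\sum_k(Q_k-\bar Q)=0$. So the last sum is at most $KT(C\eta+O(\chi))$. Using the products from the expansion of the logarithm, we conclude that

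$$
\Big|V(H;\Omega)-K\max_{0\preceq\bar Q\preceq I}\Big[\sum_w\tau_w\operatorname{tr}Z_w-\operatorname{tr}\Lambda\bar Q\Big]\Big|\le KT\big(C\eta+O(\chi)\big).
$$

The maximum does not depend on $H$. The bound holds simultaneously for all $T$, $\Lambda$ and truncated prices, and it holds equally for $H'$.

Let $K\to\infty$, then $\eta\to0$, then $\lambda\to\infty$. The first term of (11) is $o(KT)$, uniformly in $T$ and the covariances. Finally let $\epsilon\to0$. ∎
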